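\documentclass[11pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\injdim}{\operatorname{inj.dim}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cO}{\mathcal O}
\newcommand{\F}{\mathfrak F}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the top degree of extensions between mod $p$ representations of $p$-adic groups}
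\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a reductive group over a finite extension $\F$ of $\mathbb Q_p$, of dimension $d$ as a $p$-adic Lie group and of $\F$-rank $r$. Let $k$ be a field of characteristic $p$.

When $G$ has no $p$-torsion, we show that the category of smooth $k$-representations of $G$ has global dimension $d+r$. We express the highest possible Ext group with values in an admissible representation through maps from the Steinberg representation to a tensor product.

When $G=\GL_n(\F)$, we consider the complex which Taylor--Wiles patching attaches to an unobstructed mod $p$ Galois representation $\bar\rho$. We prove that the top degree of its Ext-algebra is exactly $[\F:\mathbb Q_p]\frac{n(n+1)}2+n$. Hence, for $n\geq2$ and $G\neq\GL_2(\mathbb Q_p)$, this algebra never contains the exterior algebra on $H^1(\ad\bar\rho)$.
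\end{abstract}

\tableofcontents

\section{Introduction}

Let $\F$ be an extension of $\mathbb Q_p$ of finite degree $f$, and $G$ the group of $\F$-points of a connected reductive group $\mathbf G$. Write $d$ for the dimension of $G$ over $\mathbb Q_p$, $r$ for the $\F$-rank of $\mathbf G$, and $z$ for the $\F$-rank of its center. We are interested in extensions in the category $\Mod(G)$ of smooth representations of $G$ over a field $k$ of characteristic $p$.

If the pro-$p$ Iwahori subgroup $I$ is torsion free, Schneider \cite{Sch} identifies the derived category $D(G)$ with that of a differential graded Hecke algebra. The module attached to a representation $W$ has cohomology $H^*(I,W)$. Ollivier and Schneider \cite{OS1,OS2} study the cohomology algebra which acts on these spaces. For $\SL_2(\F)$ they deduce from its top graded piece that $H^d(I,W)=0$ when $W$ is irreducible, admissible and nontrivial. Our starting point is the question of what the integer
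\[ e(W):=\max\{i: H^i(I,W)\neq0\} \]
says about extensions in $\Mod(G)$ itself. For admissible $W$, the duals of the cohomology groups of degree $e(W)$ of all compact open subgroups assemble into a representation $W^\sharp$. Let $\St$ be the Steinberg representation.

\begin{proposition*}(Propositions \ref{top} and \ref{cd}, Corollary \ref{gldim}).
Suppose that $G$ has no element of order $p$.
\begin{itemize}
\item[i.] Let $V$ be smooth and $W\neq0$ admissible. Then $\Ext^i_G(V,W)=0$ for $i>e(W)+r$, and $\Ext_G^{e(W)+r}(V,W)$ is the dual of $\Hom_G(\St,V\otimes W^\sharp)$.
\item[ii.] The category $\Mod(G)$ has global dimension $d+r$, whereas the group $G$ has cohomological dimension $d+z$.
\end{itemize}
\end{proposition*}

Our main concern is with the representations of the mod $p$ Langlands program. For $\GL_2(\mathbb Q_p)$ and $p\geq5$, Pa\v sk\=unas \cite{Pas} showed that the block of a supersingular representation is described by the deformation ring of the corresponding Galois representation $\bar\rho$. Its Ext-algebra is therefore the exterior algebra on the tangent space of that ring. The whole derived category is now known to embed into sheaves on the Emerton--Gee stack \cite{DEG}, and such an embedding is conjectured for all $\GL_n(\F)$ in \cite{EGH}. It is natural to ask whether the description of the Ext-algebra persists, at least for irreducible $\bar\rho$.

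The available candidate for the representation attached to $\bar\rho$ comes from the patched module $M_\infty$ of \cite{CEG}. We let $\Pi(\bar\rho)\in D(G)$ be the dual of its derived fiber at the closed point (see \S\ref{subsec:patched}). When $M_\infty$ is flat over a regular patched deformation ring, this is the mod $p$ Hecke eigenspace placed in degree zero. We do not need to assume flatness.

\begin{theorem*}(Theorem \ref{main}).
Let $G=\GL_n(\F)$ with $p\nmid2n$, and let $\bar\rho$ be an $n$-dimensional mod $p$ representation of the Galois group of $\F$ with $H^2(\ad\bar\rho)=0$. Then
\[ \max\{i:\Ext^i_G(\Pi(\bar\rho),\Pi(\bar\rho))\neq0\}=f\,\frac{n(n+1)}2+n . \]
\end{theorem*}

The space $H^1(\ad\bar\rho)$ has dimension at least $fn^2+1$. So, for $n\geq2$, the answer to the question is negative for every such $\bar\rho$ unless $G=\GL_2(\mathbb Q_p)$ (Corollary \ref{notgalois}). The theorem is a case of a result for all split groups, Theorem \ref{family}.

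The vanishing statements come from the cellular resolution given by the building, a classical device. The role of $\St$ is modeled on the duality theorems of Bieri--Eckmann \cite{BE} and Borel--Serre \cite{BS}. For complex coefficients the top Ext groups are described by Schneider--Stuhler \cite{SSt}. The representation $W^\sharp$ is one of Kohlhaase's higher smooth duals (\cite{Koh}, see also \cite{SSo}).

For the nonvanishing we use that the dual of the top Ext group is a left exact functor which also makes sense over the $p$-adic integers. A class constructed from a principal series in characteristic zero then survives reduction modulo $p$, although we know nothing about the structure of this reduction. The same idea shows in \S\ref{sec:tensor} that such a reduction, tensored with its twist by the Chevalley involution, always receives a nonzero map from $\St$.

These results fall short of a description of the Ext-algebra of $\Pi(\bar\rho)$. In particular we do not prove that it is finite dimensional. Nor do we know whether every admissible $W\neq 0$ has injective dimension exactly $e(W)+r$. We prove this for $\SL_2(\F)$ in Proposition \ref{sl2}, and under a lifting hypothesis in Corollary \ref{lift}.

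\section{Notations and preliminaries}

We keep the notations $G,d,r,z,k$ and put $s:=r-z$. Ext groups are taken in the categories of smooth $k$-representations or in their derived categories. We write $U^\vee$ for the dual of a $k$-vector space $U$, and $\ind$ for compact induction. Whenever the following hypothesis is used, we say so.
\begin{equation}\tag{T}
G\text{ has no element of order }p .
\end{equation}

\subsection{Compact open subgroups}\label{subsec:compact}

Let $K\subseteq G$ be compact and open. Every smooth representation $V$ of $K$ is the union of its finite dimensional subrepresentations $\tau$. Restriction to an open subgroup preserves injective objects, and so does the tensor product with any object of $\Mod(K)$. If $W$ is a bounded complex for which all $\Ext^i_K(\tau,W)$ are finite dimensional, then
\begin{equation}\label{limit}
\Ext^i_K(V,W)=\varprojlim_\tau\Ext^i_K(\tau,W),
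\end{equation}
since filtered systems of finite dimensional spaces have no higher inverse limits \cite{Jen}. This applies to admissible $W$, because $k[[K]]$ is noetherian \cite{Laz}.

Under (T), the cohomological dimension at $p$ of a compact subgroup of $G$ equals its dimension (\cite{Laz}, \cite{Ser}). The adjoint action has determinant one, so $H^d(K,k)\cong k$, compatibly with corestriction and conjugation.

\begin{lemma}\label{indep}
Assume (T) and let $W\neq0$ be in $\Mod(G)$. The injective dimension $e(W)\leq d$ of $W$ in $\Mod(K)$ does not depend on $K$. If $K$ is pro-$p$, it is the largest $i$ with $H^i(K,W)\neq0$.
\end{lemma}
\begin{proof}
Let $e$ be the injective dimension over $K$, and let $K'\subseteq K$ be open. The injective dimension over $K'$ is at most $e$. By Baer's criterion there is a finite dimensional $\tau$ with $\Ext^e_K(\tau,W)\neq0$. The embedding $\tau\hookrightarrow\ind_{K'}^K\tau$ shows that $\Ext^e_{K'}(\tau,W)$ maps onto this space. This proves the first claim. If $K$ is pro-$p$, then $\tau$ is a successive extension of trivial representations, which gives the second.
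\end{proof}

Assume (T), let $W\neq0$ be admissible, and put $e=e(W)$. Corestriction is surjective in degree $e$. Using its transposes as transition maps, we define the smooth $G$-representation
\[ W^\sharp:=\varinjlim_K H^e(K,W)^\vee . \]

\begin{lemma}\label{sharp}
For $V$ in $\Mod(K)$ there is a natural isomorphism $\Ext^e_K(V,W)\cong\big((V\otimes W^\sharp)^K\big)^\vee$. Under it, restriction to an open subgroup is the transpose of the trace map.
\end{lemma}
\begin{proof}
By \eqref{limit} we may take $V=\tau$ finite dimensional. Let $K'\subseteq K$ be open, normal and trivial on $\tau$. The functor $\Ext^e_K(-,W)$ is right exact, so corestriction identifies $\Ext^e_K(\tau,W)$ with the $K/K'$-coinvariants of $\Ext^e_{K'}(\tau,W)=\tau^\vee\otimes H^e(K',W)$. Hence
\[ \Ext^e_K(\tau,W)^\vee=\big(\tau\otimes H^e(K',W)^\vee\big)^K , \]
and we pass to the limit over $K'$. By construction, corestriction is the transpose of the inclusion of invariants. The claim on restriction then follows from the double coset formula for the composite of corestriction and restriction.
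\end{proof}

\subsection{The building and the Steinberg representation}\label{subsec:building}

Let $\mathscr X$ be the enlarged Bruhat--Tits building, the product of the semisimple building with $\mathbb R^z$. We subdivide the first factor barycentrically and tile the second by translates of a cube, in a $G$-invariant way. Then $\mathscr X$ is a contractible, locally finite cell complex of dimension $r$. The stabilizer $G_c$ of a cell $c$ is compact open and fixes $c$ pointwise.

Let $\Sigma_a$ be a set of representatives for the finitely many orbits of cells of dimension $a$. The cellular chain complex $C_\bullet$ is a resolution of the trivial representation, with $C_a=\bigoplus_{c\in\Sigma_a}\ind_{G_c}^G1$. Tensoring it with $V$ gives, for any bounded complex $W$, a spectral sequence
\begin{equation}\label{ss}
E_1^{a,i}=\bigoplus_{c\in\Sigma_a}\Ext^i_{G_c}(V,W)\ \Longrightarrow\ \Ext_G^{a+i}(V,W).
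\end{equation}
Its first differential is a signed sum of restriction maps.

Let $\St$ be the quotient of the smooth induction $\Ind_{P_0}^G1$ from a minimal parabolic subgroup $P_0$ by the sum of the $\Ind_P^G1$ for $P\supsetneq P_0$. We use two results of Borel and Serre \cite{BS}, valid over any coefficient ring.
\begin{itemize}
\item[--] The complex $C_c^\bullet$ of finitely supported cochains on $\mathscr X$ has cohomology only in degree $r$, where it is $\St$.
\item[--] There is an exact sequence
\begin{equation}\label{tits}
0\to S_s\to\dots\to S_0\to\St\to0 ,
\end{equation}
in which $S_j$ is the sum of the $\Ind_P^G1$ over the $P\supseteq P_0$ whose Levi quotient has semisimple $\F$-rank $j$. In particular $S_s$ is the trivial representation.
\end{itemize}
For $U$ in $\Mod(G)$ put $\mathcal C_a(U):=\Hom_G(C_c^a,U)=\bigoplus_{c\in\Sigma_a}U^{G_c}$. This is a chain complex whose differential is a signed sum of trace maps, and
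\begin{equation}\label{homst}
\Hom_G(\St,U)=\ker\big(\mathcal C_r(U)\to\mathcal C_{r-1}(U)\big).
\end{equation}

\section{Top degree extensions when $G$ has no $p$-torsion}

Hypothesis (T) is in force in this section.

\subsection{The injective dimension of an admissible representation}

\begin{proposition}\label{top}
Let $V$ and $W\neq0$ be in $\Mod(G)$. Then $\Ext^i_G(V,W)=0$ for $i>e(W)+r$. If $W$ is admissible, then
\[ \Ext_G^{e(W)+r}(V,W)\cong\Hom_G(\St,V\otimes W^\sharp)^\vee . \]
\end{proposition}
\begin{proof}
Put $e=e(W)$. By Lemma \ref{indep} the terms of \eqref{ss} vanish unless $a\leq r$ and $i\leq e$. This gives the first claim, and identifies $\Ext_G^{e+r}(V,W)$ with the cokernel of $E_1^{r-1,e}\to E_1^{r,e}$. By Lemma \ref{sharp} this map is the transpose of $\mathcal C_r(V\otimes W^\sharp)\to\mathcal C_{r-1}(V\otimes W^\sharp)$. Now apply \eqref{homst}.
\end{proof}

\begin{corollary}\label{gldim}
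The global dimension of $\Mod(G)$ is $d+r$. An irreducible admissible representation has injective dimension $d+r$ if and only if it is finite dimensional.
\end{corollary}
\begin{proof}
All injective dimensions are at most $d+r$. If $W\neq0$ is finite dimensional, then $e(W)=d$ and $W^\sharp=W^\vee$. Since $\St$ embeds into $\St\otimes W\otimes W^\vee$, we get $\Ext_G^{d+r}(\St\otimes W,W)\neq0$.

Conversely, let $W$ be irreducible admissible with $e(W)=d$. By Poincar\'e duality $W$ has a nonzero linear form fixed by an open subgroup. Such forms make up a $G$-stable subspace of $W^\vee$ which is a union of finite dimensional $k[[K]]$-submodules. As $W^\vee$ is noetherian, this subspace is finite dimensional. So $W$ has a nonzero finite dimensional quotient, and is finite dimensional.
\end{proof}

\begin{proposition}\label{sl2}
If $G=\SL_2(\F)$, then $\injdim W=e(W)+1$ for every admissible $W\neq0$.
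\end{proposition}
\begin{proof}
Let $\mathbf X=\ind_I^G1$. The Hecke algebra $\mathbf X^I$ is free over a central polynomial subalgebra $k[\zeta]$ (see \cite{OS2} \S2.3). Let $Q$ be the minimal polynomial of $\zeta$ on the nonzero finite dimensional space $H^e(I,W)=\Ext^e_G(\mathbf X,W)$, where $e=e(W)$. The endomorphism $Q(\zeta)$ of $\mathbf X$ is injective on $I$-invariants, hence injective. It induces zero on $\Ext_G^e(\mathbf X,W)$. This space therefore embeds into $\Ext_G^{e+1}(\mathbf X/\mathbf XQ(\zeta),W)$.
\end{proof}

\subsection{The cohomological dimension of $G$}

We write $H^i(G,U):=\Ext^i_G(k,U)$.

\begin{proposition}\label{cd}
We have $H^i(G,U)=0$ for all $U$ in $\Mod(G)$ and $i>d+z$, and $H^{d+z}(G,k)\neq0$.
\end{proposition}
\begin{proof}
\textit{Step 1:} We construct a spectral sequence
\begin{equation}\label{ss2}
E_1^{-a,i}=\bigoplus_{c\in\Sigma_a}H^i(G_c,\St\otimes U)\ \Longrightarrow\ H^{i-a+r}(G,U)
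\end{equation}
whose first differential is a signed sum of corestriction maps. Let $J$ be injective in $\Mod(G)$. Both $\mathcal C_a(C_c^b\otimes J)$ and $\Hom_G(C_b,C_a\otimes J)$ are the space of $G$-equivariant $J$-valued functions on pairs of cells of dimensions $a$ and $b$ which are supported on finitely many orbits. This identification respects both differentials.

The complex $C_\bullet\otimes J\to J$ is bounded and exact, and its terms are injective over every $G_c$. So it remains exact after applying $\Hom_G(C_b,-)$. Likewise $C_c^\bullet\otimes J\to\St\otimes J$ remains exact after applying $\mathcal C_a$. Hence $\Hom_G(C_\bullet,J)$ and $\mathcal C_\bullet(\St\otimes J)[-r]$ are naturally quasi-isomorphic. Letting $J$ run through an injective resolution of $U$ gives \eqref{ss2}.

\textit{Step 2:} Let $K$ be compact open. By the lemmas of Mackey and Shapiro, $H^i(K,(\Ind_P^G1)\otimes U)$ is a finite sum of groups $H^i(K\cap gPg^{-1},U)$. It vanishes for $i>\dim P$. If $P$ occurs in $S_j$, then $\dim P\leq d-s+j$. So \eqref{tits} gives $H^i(K,\St\otimes U)=0$ for $i>d-s$. By \eqref{ss2} we get $H^i(G,U)=0$ for $i>d-s+r=d+z$.

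\textit{Step 3:} Let $U=k$. The resolution \eqref{tits} gives a morphism $\St\to k[s]$ whose fiber is the complex $S_{s-1}\to\dots\to S_0$. By the estimate of Step 2 this fiber has no $K$-cohomology in degree $d-s+1$. So $H^{d-s}(K,\St)\to H^d(K,k)\cong k$ is surjective. These maps are compatible with corestriction and conjugation. Therefore $H^{d+z}(G,k)=E_2^{0,d-s}$ maps onto $H_0(G\backslash\mathscr X,k)=k$.
\end{proof}

\section{The Steinberg representation in tensor products when $\mathbf G$ is split}\label{sec:tensor}

From now on $\mathbf G$ is split, and we no longer assume (T). Let $T$ be a split maximal torus of $G$, let $B$ and $B^-$ be opposite Borel subgroups containing it, and let $K_0$ be a hyperspecial subgroup. Let $E$ be a finite extension of $\mathbb Q_p$ containing all conjugates of $\F$ and a square root of $p$. We denote by $\cO$ its ring of integers and by $\varpi$ a uniformizer, and take $k=\cO/\varpi$.

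A \emph{locally algebraic principal series} is a representation $\Ind_B^G(\chi)\otimes_E\sigma$. Here $\chi:T\to E^\times$ is smooth, the induction is not normalized, and $\sigma$ is an irreducible algebraic representation of $\operatorname{Res}_{\F/\mathbb Q_p}\mathbf G$. A \emph{lattice} in it is a generating $G$-stable $\cO$-submodule $L$ which contains no $E$-line. For every compact open $K$, such an $L$ is the union of its saturated $K$-stable submodules of finite rank, and these are free over $\cO$. The reduction $\bar L:=L/\varpi L$ lies in $\Mod(G)$.

Let $\iota$ be a Chevalley involution, so that $\iota(t)=t^{-1}$ on $T$ and $\iota(B)=B^-$. We write $V^\iota$ for the twist of a representation $V$ by $\iota$.

\begin{proposition}\label{tensor}
If $L$ is a lattice in a locally algebraic principal series, then $\Hom_G(\St,\bar L^\iota\otimes\bar L)\neq0$.
\end{proposition}
\begin{proof}
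We have $\sigma^\iota\cong\sigma^\vee$, so $\sigma^\iota\otimes\sigma$ contains the trivial representation. We also have $\Ind_B^G(\chi)^\iota\cong\Ind_{B^-}^G(\chi^{-1})$. The open $G$-orbit in $G/B^-\times G/B$ is $G/T$, and the character $\chi^{-1}\otimes\chi$ is trivial on $T$. The sections with compact support in this orbit give an embedding
\[ C_c^\infty(G/T,E)\hookrightarrow(L^\iota\otimes_\cO L)[1/p]. \]

Orient the apartment $\mathscr A$ of $T$. It is a locally finite $r$-cycle in $\mathscr X$ which is fixed by $T$. To a finitely supported $r$-cochain $\phi$ attach the function $gT\mapsto\langle\phi,g\mathscr A\rangle$. This function is locally constant. It has compact support, because $T$ has finitely many orbits on the cells of $\mathscr A$ and stabilizers of cells are compact. It vanishes if $\phi$ is a coboundary, and it is nonzero if the support of $\phi$ is a single cell. We obtain a nonzero $G$-map $\St_\cO\to(L^\iota\otimes_\cO L)[1/p]$.

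The representation $\St_\cO$ is finitely generated. Every element of $L^\iota\otimes_\cO L$ lies in a saturated free submodule of finite rank. So, after multiplying by a power of $\varpi$, our map has values in $L^\iota\otimes_\cO L$ but not in $\varpi(L^\iota\otimes_\cO L)$. Its reduction is the required map.
\end{proof}

\begin{corollary}\label{lift}
Assume (T) and let $W\neq0$ be admissible. If $W^\sharp$ contains the reduction $\bar L$ of a lattice in a locally algebraic principal series, then $\injdim W=e(W)+r$.
\end{corollary}
\begin{proof}
Take $V=\bar L^\iota$ in Proposition \ref{top}.
\end{proof}

\section{The Ext-algebra of the fiber of a patched module}

\subsection{Cohen--Macaulay families}

Let $R=\cO[[x_1,\dots,x_m]]$ and $\bar R=R/\varpi$. Let $M$ be a compact $R$-module with a continuous $R$-linear right action of $G$. For a compact open $K$ and a continuous representation $\tau$ of $K$ on a finitely generated $\cO$-module, put $M_K(\tau):=M\otimes_{\cO[[K]]}\tau$. For a local $\cO$-algebra map $x:R\to\cO$, let $\cO_x$ be $\cO$ viewed as an $R$-module through $x$, and put
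\[ \Pi_x:=\Hom^{\rm cont}_\cO(M\otimes_R\cO_x,E). \]
We call $M$ a \emph{Cohen--Macaulay family of codimension $b$} if the following conditions hold.
\begin{itemize}
\item[a.] For every $K$, the module $M$ is finitely generated over $R[[K]]$ and projective as a compact $\cO[[K]]$-module.
\item[b.] For every $K$ and $\tau$, the module $M_K(\tau)$ is zero or Cohen--Macaulay of codimension $b$ over $R$ if $\tau$ is $\cO$-free, and the same holds over $\bar R$ if $\varpi\tau=0$.
\item[c.] Some $\Pi_x$ contains $\pi\otimes\sigma$, where $\pi$ is an irreducible unramified principal series and $\sigma$ is irreducible algebraic.
\end{itemize}
We fix such an $M$. The functor $M_K$ is exact by a. We extend it by filtered colimits to unions of representations $\tau$ as above, and it remains exact. By the Auslander--Buchsbaum formula, the nonzero modules in b.\ have projective dimension $b$.

The smooth representation $\Hom^{\rm cont}_\cO(M,k)$ is injective over every $K$ and carries an action of $\bar R$. We define $\Pi\in D(G)$ to be the Koszul cochain complex of $x_1,\dots,x_m$ on it, in degrees $0$ to $m$. Thus
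\[ \Pi=R\Hom_{\bar R}\big(k,\Hom^{\rm cont}_\cO(M,k)\big),\qquad H^0(\Pi)=\Hom^{\rm cont}_k(M\otimes_Rk,k). \]

For a representation $V$ of $G$ to which the functors $M_K$ apply, the building gives a chain complex $M_\bullet(V)$ with
\[ M_a(V)=\bigoplus_{c\in\Sigma_a}M_{G_c}(V). \]
Its differential is a signed sum of the natural projections. For $V$ in $\Mod(G)$ we put
\[ \mathcal T(V):=\ker\big(\Tor_b^{\bar R}(k,M_r(V))\to\Tor_b^{\bar R}(k,M_{r-1}(V))\big). \]

\begin{lemma}\label{vanish}
For $V$ in $\Mod(G)$ we have $\Ext_G^i(V,\Pi)=0$ if $i>b+r$, and $\Ext^{b+r}_G(V,\Pi)\cong\mathcal T(V)^\vee$.
\end{lemma}
\begin{proof}
Let $\tau$ be a finite dimensional object of $\Mod(K)$. The terms of $\Pi$ are injective over $K$, and $\Hom_K(\tau,\Pi)$ is the continuous dual of the Koszul chain complex of $M_K(\tau)$. Hence
\[ \Ext_K^i(\tau,\Pi)=\Tor_i^{\bar R}(k,M_K(\tau))^\vee . \]
This space is finite dimensional, and it is zero for $i>b$. By \eqref{limit} the same formula holds with $V$ in place of $\tau$. Restriction from $K$ to $K'$ is dual to the projection $M_{K'}(V)\to M_K(V)$. Both claims now follow from \eqref{ss}.
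\end{proof}

\subsection{A nonzero class in top degree}

Fix $x$, $\pi$ and $\sigma$ as in c. Let $V$ be a locally algebraic representation over $E$, or a lattice in $\pi\otimes\sigma$. The modules $M_a(V)$ have flat dimension at most $b$ over $R$. So $\cO_x\otimes_R^LM_\bullet(V)$ has no homology in degrees greater than $b+r$, and its homology in degree $b+r$ is
\[ \mathcal T_x(V):=\ker\big(\Tor_b^R(\cO_x,M_r(V))\to\Tor_b^R(\cO_x,M_{r-1}(V))\big). \]
The functor $\mathcal T_x$ is left exact on locally algebraic representations, and it commutes with inverting $p$.

\begin{lemma}\label{charzero}
We have $\mathcal T_x(\pi\otimes\sigma)\neq0$.
\end{lemma}
\begin{proof}
Let $\mathcal H$ be the spherical Hecke algebra of $(G,K_0)$ over $E$, and $\mathfrak n$ the maximal ideal by which it acts on $\pi^{K_0}$. It acts on $Y:=\ind_{K_0}^G\sigma\cong(\ind_{K_0}^G1)\otimes\sigma$. We have $M_\bullet(Y)=M_{K_0}(C_\bullet\otimes\sigma)$. This complex is a resolution of the finitely generated $R[1/p]$-module $N:=M_{K_0}(\sigma)$, on which $\mathcal H$ therefore acts.

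\textit{Step 1:} We show that $\mathfrak n$ occurs in the finite dimensional $\mathcal H$-module $\Tor^R_b(\cO_x,N)$. Let $\widehat R$ and $\widehat N$ be the completions of $R[1/p]$ and $N$ at $x$. The image of $\widehat R\otimes_E\mathcal H$ in the endomorphisms of $\widehat N$ is finite over $\widehat R$, hence is a product of local rings. Let $\widehat N_{\mathfrak n}$ be the summand of $\widehat N$ which corresponds to $\mathfrak n$. It is nonzero, because the dual of $\cO_x\otimes_RN$ is $\Hom_G(Y,\Pi_x)$, and this space contains an eigenvector for $\mathfrak n$ by c. So $\widehat N_{\mathfrak n}$ is a nonzero Cohen--Macaulay module of codimension $b$ over the regular local ring $\widehat R$. Its projective dimension is exactly $b$, which proves the claim.

\textit{Step 2:} By Noether normalization choose $t_1,\dots,t_r\in\mathfrak n$ such that $\mathcal H$ is finite over the polynomial ring $E[t_1,\dots,t_r]$. Taking Iwahori invariants is an equivalence between the smooth $E$-representations generated by such invariants and the modules over the Iwahori--Hecke algebra \cite{Bor}. By the Bernstein presentation \cite{HKP}, it sends $\ind_{K_0}^G1$ to a module which is isomorphic over $\mathcal H$ to $E[X_*(T)]$. This ring is Cohen--Macaulay of dimension $r$ and finite over $\mathcal H$.

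It follows that the Koszul complex of $t_1,\dots,t_r$ on $Y$ is a resolution of $Y':=Y/(t_1,\dots,t_r)Y$, and that $Y'$ has finite length. Let $Y'_{\mathfrak n}$ be its $\mathfrak n$-primary summand. Since $\pi$ is irreducible, it is the only irreducible representation with Iwahori fixed vectors on which the center of the Iwahori--Hecke algebra acts through $\mathfrak n$. So all constituents of $Y'_{\mathfrak n}$ are isomorphic to $\pi\otimes\sigma$.

\textit{Step 3:} The complex $\cO_x\otimes^L_RM_\bullet(Y')$ is quasi-isomorphic to the Koszul complex of $t_1,\dots,t_r$ on $\cO_x\otimes_R^LN$. In top degree this gives an isomorphism of $\mathcal H$-modules
\[ \mathcal T_x(Y')\cong\{u\in\Tor_b^R(\cO_x,N): t_1u=\dots=t_ru=0\}. \]
By Step 1 we get $\mathcal T_x(Y'_{\mathfrak n})\neq0$. A left exact functor which is nonzero on an object of finite length is nonzero on one of its constituents. The lemma follows from Step 2.
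\end{proof}

\begin{lemma}\label{reduce}
For any lattice $L$ in $\pi\otimes\sigma$ we have $\mathcal T(\bar L)\neq0$.
\end{lemma}
\begin{proof}
Let $K$ be compact open, and let $\tau\subseteq L$ be saturated, $K$-stable and of finite rank. Put $\bar\tau=\tau/\varpi\tau$ and
\[ A(\tau):=\Tor_b^R(\cO_x,M_K(\tau)),\qquad\bar A(\bar\tau):=\Tor_b^{\bar R}(k,M_K(\bar\tau)). \]
The complex $\cO_x\otimes_R^LM_K(\tau)$ is represented by finite free $\cO$-modules in homological degrees $0$ to $b$. Since $M_K(\tau)$ is $\cO$-flat, its reduction is $k\otimes_{\bar R}^LM_K(\bar\tau)$. Hence $A(\tau)$ is finite free over $\cO$, and $A(\tau)/\varpi$ embeds into $\bar A(\bar\tau)$. Moreover $\bar A(\bar\tau)$ embeds into $\bar A(\bar L)$, because $M_K(\bar L/\bar\tau)$ has flat dimension at most $b$ over $\bar R$.

Thus $A(L)=\varinjlim A(\tau)$ is torsion free, and each of its nonzero elements has the form $\varpi^ju$, where $u$ has nonzero image in $\bar A(\bar L)$. The same is then true of the finite direct sums $\Tor_b^R(\cO_x,M_a(L))$.

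By Lemma \ref{charzero}, $\mathcal T_x(L)$ has a nonzero element. Write it as $\varpi^ju$ as above. Since $\Tor_b^R(\cO_x,M_{r-1}(L))$ is torsion free, $u$ lies in $\mathcal T_x(L)$. Its reduction is a nonzero element of $\mathcal T(\bar L)$.
\end{proof}

\begin{theorem}\label{family}
Let $\mathbf G$ be split of rank $r$, and let $M$ be a Cohen--Macaulay family of codimension $b$. Then $\Ext^i_G(\Pi,\Pi)=0$ for $i>b+r$, and $\Ext_G^{b+r}(\Pi,\Pi)\neq0$.
\end{theorem}
\begin{proof}
By Lemma \ref{vanish} and truncation, we have $\Ext_G^i(V,\Pi)=0$ for $i>b+r$ whenever $V$ is a bounded complex with cohomology in degrees $\geq0$. This applies to $V=\Pi$.

Let $\Pi_x^\circ=\Hom^{\rm cont}_\cO(M\otimes_R\cO_x,\cO)$ and $L:=\Pi_x^\circ\cap(\pi\otimes\sigma)$. Then $L$ is a lattice, and it is saturated in $\Pi_x^\circ$. So we have embeddings
\[ \bar L\hookrightarrow\Pi_x^\circ/\varpi\Pi_x^\circ\hookrightarrow H^0(\Pi). \]
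The cone $V$ of the resulting morphism $\bar L\to\Pi$ has cohomology in degrees $\geq0$. Hence $\Ext_G^{b+r+1}(V,\Pi)=0$, and the map
\[ \Ext_G^{b+r}(\Pi,\Pi)\longrightarrow\Ext_G^{b+r}(\bar L,\Pi)\cong\mathcal T(\bar L)^\vee \]
is surjective. Its target is nonzero by Lemma \ref{reduce}.
\end{proof}

\subsection{The case $G=\GL_n(\F)$}\label{subsec:patched}

Let $G=\GL_n(\F)$ with $p\nmid2n$, so that $d=fn^2$ and $r=n$. Let $\bar\rho:\operatorname{Gal}(\overline\F/\F)\to\GL_n(k)$ be continuous. It has a potentially diagonalizable lift of regular weight \cite{EG}. Hence, after enlarging $E$, the construction of \cite{CEG} \S2 applies. It depends on global choices, which we fix arbitrarily, and it provides the following data.
\begin{itemize}
\item[--] A power series ring $S_\infty$ over $\cO$ with augmentation ideal $\mathfrak a$, and a local $S_\infty$-algebra $R_\infty=R^\square_{\bar\rho}\,\widehat\otimes_\cO R'$. Here $R_{\bar\rho}^\square$ is the universal lifting ring, and $R'$ is a complete noetherian local flat $\cO$-algebra.
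\item[--] An $R_\infty$-module $M_\infty\neq0$ with a commuting action of $G$, which is finitely generated and projective over $S_\infty[[K_0]]$.
\item[--] An identification of $M_\infty/\mathfrak aM_\infty$ with the dual of a completed space of automorphic forms on a definite unitary group, localized at an absolutely irreducible residual Galois representation.
\end{itemize}
Assume that $H^2(\ad\bar\rho)=0$. Then $R^\square_{\bar\rho}$ is a power series ring in $n^2+fn^2$ variables, and the dimension count of \emph{loc.\ cit.} gives
\[ \dim R_\infty-\dim S_\infty=f\,\frac{n(n+1)}2 . \]
Choose a power series $\cO$-subalgebra $R''\subseteq R'$ over which $R'$ is finite, with $R''=R'$ if $R'$ is itself a power series ring. Put $R:=R^\square_{\bar\rho}\,\widehat\otimes_\cO R''$. We define
\[ \Pi(\bar\rho):=R\Hom_{\bar R}\big(k,\Hom_\cO^{\rm cont}(M_\infty,k)\big). \]

\begin{remark}
If $R=R_\infty$ and $M_\infty$ is flat over it, then $\Pi(\bar\rho)$ is the mod $p$ Hecke eigenspace. Flatness is tied to the Gelfand--Kirillov dimension of this eigenspace \cite{GN}. For $n=2$ it has been proved in closely related settings in \cite{BHHMS} and \cite{HW}.
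\end{remark}

\begin{theorem}\label{main}
Suppose that $p\nmid2n$ and $H^2(\ad\bar\rho)=0$. The largest $i$ with $\Ext^i_G(\Pi(\bar\rho),\Pi(\bar\rho))\neq0$ is $f\frac{n(n+1)}2+n$.
\end{theorem}
\begin{proof}
The statement is insensitive to a finite extension of $E$. By Theorem \ref{family} it is enough to check that $M_\infty$ is a Cohen--Macaulay family over $R$ of codimension $f\frac{n(n+1)}2$.

Every compact open subgroup $K$ of $G$ is conjugate to a subgroup of $K_0$. So $M_\infty$ is finitely generated and projective over $S_\infty[[K]]$, which gives a.

The module $M_K(\tau)$ is finite free over $S_\infty$ if $\tau$ is $\cO$-free, and over $S_\infty/\varpi$ if $\varpi\tau=0$. Depth and dimension of this module are the same over $S_\infty$, $R_\infty$ and $R$. Since $\dim R=\dim R_\infty$, this gives b.

The Banach space $\Hom^{\rm cont}_\cO(M_\infty/\mathfrak aM_\infty,E)$ is a nonzero direct summand, as a representation of $K_0$, of a finite sum of copies of the space of continuous functions on $K_0$. Polynomial functions are dense in that space. So our Banach space contains an irreducible algebraic representation $\sigma$ of $K_0$. The multiplicity space of $\sigma$ is finite dimensional. After enlarging $E$, it contains a common eigenvector for $R$ and the spherical Hecke algebra.

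This eigenvector is a classical automorphic form. It yields a subrepresentation $\pi\otimes\sigma$ of some $\Pi_x$, where $\pi$ is an unramified local component of an automorphic representation. The base change of the latter to $\GL_n$ is cuspidal, because its residual Galois representation is irreducible. So $\pi$ is generic. A generic unramified irreducible representation of $\GL_n(\F)$ is a full principal series \cite{Zel}, and this gives c.
\end{proof}

\begin{corollary}\label{notgalois}
Under the same assumptions, let $n\geq2$ and $G\neq\GL_2(\mathbb Q_p)$. Then there is no injective graded map
\[ {\textstyle\bigwedge^*}H^1(\ad\bar\rho)\longrightarrow\Ext_G^*(\Pi(\bar\rho),\Pi(\bar\rho)). \]
\end{corollary}
\begin{proof}
By the local Euler characteristic formula, $H^1(\ad\bar\rho)$ has dimension at least $fn^2+1$. We have
\[ fn^2+1-\Big(f\,\frac{n(n+1)}2+n\Big)=\frac{(n-1)(fn-2)}2>0 . \]
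So the source is nonzero in degree $fn^2+1$, while the target is zero in this degree.
\end{proof}

\begin{remark}
For $\GL_2(\mathbb Q_p)$ and absolutely irreducible unobstructed $\bar\rho$, both the top degree in Theorem \ref{main} and the dimension of $H^1(\ad\bar\rho)$ equal $5$. This agrees with \cite{Pas}.
\end{remark}

\end{document}
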